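# Positive Definability of Two-Variable Properties over Finite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a monotone property of finite words can be written in two-variable first-order logic (FO²) without negating letter predicates. Iosti, Kuperberg, and Moreau conjectured that this is possible for every monotone FO²-definable property, as in Lyndon's theorem, and that definability in the positive fragment is decidable. We prove the first statement for the order signature and refute it for the signature with successor. We prove the second for both signatures, although the corresponding problem for full first-order logic is undecidable. We phrase our proofs in terms of observations, the words with gaps that Basin, Klaedtke, and Zălinescu introduced for monitoring out-of-order streams.

## 1 Introduction

A property is monotone if it is preserved when predicates become true at more places. Formulas that never negate a predicate, called positive formulas, define monotone properties. Lyndon's theorem [9] states the converse for first-order logic over arbitrary structures. The converse fails over finite structures [1, 12], and Kuperberg [8] showed that it already fails over finite words. He also showed that it is undecidable whether a regular language has a positive first-order definition.

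The two-variable fragment FO² is the natural place to look for better behavior. Over words, it has the expressive power of unary temporal logic [3] and an effective algebraic description [13]. Iosti, Kuperberg, and Moreau [6] studied its positive fragment and conjectured the following.

1. Every monotone FO²-definable language has a positive FO² definition.
2. It is decidable whether a regular language has a positive FO² definition.

Each statement has two readings, since FO² with order alone is weaker than FO² with order and successor. To our knowledge, all four questions were open.

In this paper, we answer them. First, we prove statement 1 for FO²[<], in the stronger form of an interpolation theorem (Theorem 8). Second, we refute statement 1 for FO²[<,+1]. Our counterexample has no positive first-order definition with any number of variables (Theorem 9). Third, we characterize the languages with a positive FO²[<,+1] definition (Theorem 11) and prove statement 2 for both signatures (Theorem 16).

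We phrase our approach in the language of runtime verification. Basin, Klaedtke, and Zălinescu [2] represent a monitor's knowledge by an *observation*, a finite sequence of known points and unknown gaps. They evaluate formulas directly on observations in Kleene's three-valued logic, so that a Boolean verdict survives every way of filling the gaps. We use this semantics to present the formulas that we construct for the order signature. We cover a language by finitely many observations, and its complement by finitely many others. An observation of the first kind and one of the second have no common refinement. Our main technical contribution is to show that a positive formula can always detect this.

Section 2 fixes notation. Sections 3 and 4 treat the signatures without and with successor, and Section 5 gives an application to three-valued evaluation. Sections 6 and 7 discuss related work and conclude. The appendices contain the remaining proofs.

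## 2 Preliminaries

*Ordered Words.* An alphabet is a finite set $A$ with a partial order $\le$. The standard case is the powerset of a set of predicates, ordered by inclusion. Languages consist of nonempty finite words. This loses nothing, since positive sentences can include or exclude the empty word. The positions of $w$ are $1,\dots,|w|$, and $w(x,y]$ is the factor $w_{x+1}\cdots w_y$. We write $u\le v$, and say that $v$ is *above* $u$, if $|u|=|v|$ and $u_x\le v_x$ for all $x$. A language is *monotone* if it is upward closed in this order.

*Logics.* The formulas of UTL[<,+1] are
$$\varphi ::= S \mid \neg\varphi \mid \varphi\vee\varphi \mid \mathsf F\varphi \mid \mathsf P\varphi \mid \mathsf X\varphi \mid \mathsf Y\varphi .$$
An atom $S\subseteq A$ holds at the positions whose letter is in $S$. The four modalities refer to some strictly later position, some strictly earlier position, the next position, and the previous position. The duals of $\mathsf F$ and $\mathsf P$ are $\mathsf G$ and $\mathsf H$. The logic UTL[<] omits $\mathsf X$ and $\mathsf Y$. A word satisfies a formula if its first position does. The *depth* of a formula is its nesting depth of modalities.

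A formula is *positive* if it is built from upward closed atoms using $\wedge$, $\vee$, the modalities, and their duals. A first-order formula is positive if it uses only upward closed letter predicates and negates only order, equality, and successor atoms.

**Proposition 1** ([3, 6])**.** *FO²[<] and UTL[<] define the same languages, as do FO²[<,+1] and UTL[<,+1]. The same holds for their positive fragments.*

We recall the nontrivial direction. To translate $\exists y\,\psi(x,y)$, put $\psi$ in disjunctive normal form over its order atoms and its subformulas with one free variable. Move the conjuncts in $x$ out of the quantifier, and split on the position of $y$ relative to $x$. Each case takes at most two modalities. Universal quantifiers are dual, and no step changes a polarity.

*Simulations.* For words $u$ and $v$, let $Z_s$ contain the pairs $(x,y)$ such that every positive UTL[<,+1] formula of depth at most $s$ that holds at $x$ in $u$ holds at $y$ in $v$. Up to equivalence there are finitely many such formulas, so the usual Ehrenfeucht–Fraïssé argument gives the following.

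**Lemma 2.** *We have $(x,y)\in Z_0$ iff $u_x\le v_y$. We have $(x,y)\in Z_{s+1}$ iff $(x,y)\in Z_s$ and:*

- *(S1) For every $x'>x$ there is $y'>y$ with $(x',y')\in Z_s$, and for every $y'>y$ there is $x'>x$ with $(x',y')\in Z_s$. The same holds with $<$ in place of $>$.*
- *(S2) For $d=\pm1$, $x+d$ is a position iff $y+d$ is one, and then $(x+d,y+d)\in Z_s$.*

*A language $L$ has a positive UTL[<,+1] definition iff there is an $r$ such that $u\in L$ and $(1,1)\in Z_r$ imply $v\in L$, for all $u$ and $v$.*

*Truth Values.* We use the values $\mathsf t$, $\mathsf f$, and $\bot$ (unknown) with Kleene's connectives. Disjunction and conjunction are maximum and minimum for the order $\mathsf f<\bot<\mathsf t$. Negation swaps $\mathsf t$ and $\mathsf f$.

## 3 Two-Variable Logic with Order

### 3.1 Observations

We adapt the observations of [2]. We drop timestamps and data, and we let each piece constrain the letters that it may contain. The parameter $k$ is $0$ throughout this section.

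**Definition 3.** The *$k$-view* of a position $x$ is the factor of length $\min(x,k+1)$ that ends at $x$. A *$k$-observation* $O$ is a sequence of *pieces* $1,\dots,m$. Each piece is a *point* or a *gap*, and is labeled with a nonempty set of $k$-views. The first and last pieces are points, and no two gaps are adjacent.

A word *refines* $O$ if its positions can be assigned to pieces, in a weakly increasing way, such that every point receives exactly one position and every position's $k$-view belongs to the label of its piece.

A gap may receive any number of positions, including none. We write $i\lhd j$ if $i<j$, or if $i=j$ and this piece is a gap.

### 3.2 Semantics

Let $O$ be a $0$-observation with labels $S_1,\dots,S_m\subseteq A$. The value $[\![O,i\models S]\!]$ of an atom is $\mathsf t$ if $S_i\subseteq S$, is $\mathsf f$ if $S_i\cap S=\emptyset$, and is $\bot$ otherwise. The Boolean connectives are Kleene's, and
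$$[\![O,i\models \mathsf F\varphi]\!]:=\bigvee_{j:\,i\lhd j}\big(\mathrm{pt}(j)\wedge[\![O,j\models\varphi]\!]\big),\qquad [\![O,i\models \mathsf P\varphi]\!]:=\bigvee_{j:\,j\lhd i}\big(\mathrm{pt}(j)\wedge[\![O,j\models\varphi]\!]\big).$$
Here $\mathrm{pt}(j)$ is $\mathsf t$ for a point and $\bot$ for a gap. As in [2], a gap cannot serve as a witness, because it may turn out to be empty.

**Example 4.** Write $[S]$ for a point and $S^*$ for a gap with label $S$. For predicates $p$ and $q$, consider
$$O=[A]\,A^*\,[p]\,A^*\,[q]\qquad\text{and}\qquad O'=[\neg p]\,(\neg p)^*\,[\neg q]\,(\neg q)^*\,[\neg q].$$
The positive formula $\mathsf F(p\wedge\mathsf Fq)$ has the value $\mathsf t$ at the first piece of $O$ and the value $\mathsf f$ at the first piece of $O'$. No word refines both. ∎

### 3.3 Properties

The first property is the counterpart of the monotonicity theorem in [2].

**Lemma 5.** *Let $w$ refine $O$, with position $x$ assigned to piece $i$. If $[\![O,i\models\varphi]\!]$ is Boolean, then it is the truth value of $\varphi$ at $x$ in $w$.*

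Opposite verdicts therefore exclude a common refinement. The next theorem gives the converse. A compositional three-valued semantics usually misses some consequences of the available knowledge, but for this question it misses none.

**Theorem 6.** *Let $O$ and $O'$ be $0$-observations with $m$ and $m'$ pieces, where the labels of $O$ are upward closed. If they have no common refinement, then some positive UTL[<] formula $\chi$ of depth at most $mm'$ satisfies $[\![O,1\models\chi]\!]=\mathsf t$ and $[\![O',1\models\chi]\!]=\mathsf f$.*

To apply the theorem, we need small observations that already determine a formula's truth value.

**Lemma 7.** *Let $\varphi$ be a UTL[<] formula with at most $n$ subformulas. Every word $w$ refines a $0$-observation with at most $4n+3$ pieces, all of whose refinements agree with $w$ on $\varphi$.*

**Theorem 8.** *Let $\varphi$ and $\psi$ be UTL[<] formulas with at most $n$ subformulas each. Suppose that every word above a model of $\varphi$ is a model of $\psi$. Then some positive UTL[<] formula of depth at most $(4n+3)^2$ holds in all models of $\varphi$ and only in models of $\psi$.*

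*In particular, every monotone FO²[<]-definable language has a positive FO²[<] definition.*

The proofs are in Appendix A.

## 4 Two-Variable Logic with Successor

### 4.1 Counterexample

Let $A$ be the powerset of $\mathbb Z/3\mathbb Z$, and read positions modulo 3 when they appear inside letters. Call a position $t$ of $w$ *ordinary* if $w_t$ is $\{t\}$ or $\{t,t+1\}$. Let $K$ consist of the words in which either every position is ordinary, or the first position $t$ that is not ordinary satisfies $t\in w_t$.

**Theorem 9.** *The language $K$ is monotone and definable in FO²[<,+1]. No positive first-order sentence over order and successor defines it.*

Kuperberg's language [8] uses the same ambiguous letters, but constrains every stretch of them. The language $K$ imposes no constraint after the first position that is not ordinary. Two variables can locate that position, and the relaxation preserves monotonicity. See Appendix B.1.

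### 4.2 Definability Requirements

Monotonicity is thus insufficient, and we identify the missing requirement. Fix a regular language $L$ and a morphism $h$ from $A^+$ onto a finite semigroup that recognizes $L$. We say that $t$ *can replace* $z$ if $\alpha z\beta\in L$ implies $\alpha t\beta\in L$, for all possibly empty words $\alpha$ and $\beta$. This relation is transitive, is compatible with concatenation, and depends only on $h(z)$ and $h(t)$.

For an idempotent $e$, let $F_e$ be the set of words that are above some factor of a word in $h^{-1}(e)$. This set is effectively regular, upward closed, and closed under nonempty factors.

**Definition 10.** Let $k\ge1$. A word $t$ is *$(e,k)$-admissible* if

- $t=zwz'$, where $w$ may be empty, $h(z)=h(z')=e$, and $|z|,|z'|\ge k$, and
- every factor of $t$ of length $k+1$ belongs to $F_e$.

The language $L$ is *$k$-stable* if, for every idempotent $e$, every $(e,k)$-admissible word can replace the words in $h^{-1}(e)$.

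Intuitively, a repetitive stretch may be exchanged for anything that locally looks at least as large. Increasing $k$ shrinks the set of admissible words, so a $k$-stable language is $(k+1)$-stable.

**Theorem 11.** *A regular language $L$ has a positive FO²[<,+1] definition iff it is monotone and, for some $k$, $L$ is $k$-stable over $(A,\le)$ and its complement is $k$-stable over $(A,\ge)$.*

The theorem follows from three lemmas, which we prove in Appendices B.2 to B.4. The second and third play the roles of Lemma 7 and Theorem 6.

**Lemma 12.** *If a positive UTL[<,+1] formula of depth at most $r$ defines $L$, where $r\geq1$, then $L$ is $2r$-stable.*

**Lemma 13.** *Let $L$ be monotone and $k$-stable. There is an $n$ such that every $u\in L$ refines a $k$-observation that has upward closed labels and at most $n$ points, and all of whose refinements are in $L$.*

**Lemma 14.** *For all $k,n\ge1$ there is an $r$ with the following property. Let $O$ and $O'$ be $k$-observations with at most $n$ points each, with upward closed and downward closed labels, respectively. If $u$ refines $O$, $v$ refines $O'$, and $(1,1)\in Z_r$, then $O$ and $O'$ have a common refinement.*

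*Proof of Theorem 11.* The negation of a positive formula is positive over the reversed order. Proposition 1 and Lemma 12 therefore give necessity.

For sufficiency, apply Lemma 13 to $L$, and to its complement over the reversed order. Let $n$ be the larger bound, and take $r$ from Lemma 14. If $u\in L$, $v\notin L$, and $(1,1)\in Z_r$, then Lemma 14 yields a word that lies in both $L$ and its complement. So there is no such pair, and Lemma 2 and Proposition 1 give a positive definition. ∎

### 4.3 Decision Procedure

It remains to bound $k$. Compute a morphism $g$ from $A^+$ to a finite semigroup $N$ that recognizes all the sets $F_e$ and all the sets $h^{-1}(s)$. Let $k_0:=6(|N|+1)$. Appendix B.5 proves the following.

**Lemma 15.** *If $L$ is $k$-stable for some $k$, then it is $k_0$-stable.*

**Theorem 16.** *For each of FO²[<] and FO²[<,+1], it is decidable whether a given regular language has a positive definition in that logic.*

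*Proof.* Monotonicity is decidable, since the upward closure of a regular language is effectively regular. For FO²[<], Theorem 8 reduces the question to monotonicity and FO²[<]-definability. The latter is decidable by Thérien and Wilke [13].

For FO²[<,+1], use Theorem 11 and apply Lemma 15 to both $L$ and its complement. The $(e,k_0)$-admissible words form an effectively regular set, so their images under $h$ can be computed. Whether they can replace the words in $h^{-1}(e)$ is then a finite check in the semigroup. ∎

## 5 Application

A *partial word* assigns $\mathsf t$, $\mathsf f$, or $\bot$ to every predicate at every position. We order its letters by knowledge, with $\bot$ below the incomparable values $\mathsf t$ and $\mathsf f$.

Let $\mathrm{Cert}(\varphi)$ be the set of partial words all of whose completions satisfy $\varphi$. Kleene evaluation of $\varphi$ returns $\mathsf t$ only on these words, but it can miss some of them. Call $\varphi'$ *exact for* $\varphi$ if it evaluates to $\mathsf t$ precisely on $\mathrm{Cert}(\varphi)$. This is the analogue for words of a semantic minimization [5].

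**Corollary 17.** *For each of UTL[<] and UTL[<,+1], it is decidable whether a given formula $\varphi$ has an exact formula in the same logic. For UTL[<], one exists iff $\mathrm{Cert}(\varphi)$ is FO²[<]-definable.*

*Proof.* Pushing negations to the predicates preserves three-valued evaluation. The resulting formula evaluates to $\mathsf t$ iff it holds classically when $p$ is read as "$p$ has the value $\mathsf t$" and $\neg p$ as "$p$ has the value $\mathsf f$". Every upward closed set of letters is a positive Boolean combination of these conditions.

Hence the sets on which formulas evaluate to $\mathsf t$ are exactly the positively definable languages. Since $\mathrm{Cert}(\varphi)$ is monotone and effectively regular, Theorems 8 and 16 apply. ∎

## 6 Related Work

Closest to our work is that of Iosti, Kuperberg, and Moreau [6]. They prove the positive part of Proposition 1. They also show that no FO² counterexample to Lyndon's theorem exists over a single predicate, and that one exists when FO² is extended with "between" predicates. Theorem 9 shows that the successor relation already suffices. Its proof uses Kuperberg's pair of shifted words [8], with a changed ending. His undecidability result for positive first-order logic is the counterpart of Theorem 16.

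Basin, Klaedtke, and Zălinescu [2] developed observations and their three-valued semantics for a real-time logic with data. They do not consider definability. Our presentation takes from them the language of points and gaps and, in Section 3, the treatment of gaps as uncertain witnesses and the persistence of verdicts under refinement. Theorem 6 and Lemma 14 have no counterpart there.

Thérien and Wilke [13] proved that FO² defines exactly the languages that are definable both in $\Sigma_2$ and in $\Pi_2$. Our coverings of a language and its complement follow this pattern. Stability is modeled on the inequalities for polynomial closure by Pin and Weil [10], and is related to Glaßer and Schmitz's characterization of dot-depth 3/2 [4]. Lemma 13 is the customary application of Simon's factorization forests [11] to such inequalities. Lemma 7 is the standard first-and-last-witness argument. Finally, the choice of extremal partners in Theorem 6 resembles the way arc consistency solves max-closed constraints [7].

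## 7 Conclusion

We have shown that Lyndon's theorem holds for two-variable logic on finite words with order, and fails once the successor relation is added. Positive definability is decidable in both cases. Our interpolants have quadratic depth, but we have not tried to minimize their size or the cost of the decision procedure. These questions, and the extension to infinite words, remain for future work.

## A Additional Details for the Order Signature

### A.1 Proof of Lemma 5

We use induction on $\varphi$. Atoms and Boolean connectives are immediate. If $\mathsf F\psi$ has the value $\mathsf t$ at $i$, then $\psi$ has the value $\mathsf t$ at a point $j>i$. The position assigned to $j$ lies after $x$ and satisfies $\psi$. If $\mathsf F\psi$ has the value $\mathsf f$, then $\psi$ has the value $\mathsf f$ at every $j$ with $i\lhd j$. Every position after $x$ is assigned to such a piece. The case of $\mathsf P$ is symmetric. ∎

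### A.2 Proof of Theorem 6

Let $S_i$ and $S'_j$ be the labels of $O$ and $O'$. Start with the set $Z$ of all pairs of pieces. Repeatedly delete a pair $(i,j)$ that violates one of the following conditions, until none does.

- (C1) $S_i\cap S'_j\ne\emptyset$.
- (C2) For every point $p>i$ of $O$, there is $j'$ with $j\lhd j'$ and $(p,j')\in Z$.
- (C3) For every point $q>j$ of $O'$, there is $i'$ with $i\lhd i'$ and $(i',q)\in Z$.
- (C4) For every point $p<i$ of $O$, there is $j'$ with $j'\lhd j$ and $(p,j')\in Z$.
- (C5) For every point $q<j$ of $O'$, there is $i'$ with $i'\lhd i$ and $(i',q)\in Z$.

When deleting $(i,j)$, define $\chi_{i,j}$ according to the violated condition as, respectively,
$$S_i,\qquad \mathsf F\bigwedge_{j\lhd j'}\chi_{p,j'},\qquad \mathsf G\bigvee_{i\lhd i'}\chi_{i',q},\qquad \mathsf P\bigwedge_{j'\lhd j}\chi_{p,j'},\qquad \mathsf H\bigvee_{i'\lhd i}\chi_{i',q}.$$
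Here $p$ or $q$ is the offending point. All formulas used belong to pairs deleted earlier. By induction, $\chi_{i,j}$ is positive, has the value $\mathsf t$ at $i$ in $O$, and has the value $\mathsf f$ at $j$ in $O'$. Each deletion raises the maximal depth by at most one. If $(1,1)$ is deleted, we are done.

Suppose that $(1,1)$ remains. We construct a common refinement. By (C2) and (C3), every point has a partner in $Z$. For points $p$ of $O$ and $q$ of $O'$, let
$$\tau(p):=\max\{j\mid(p,j)\in Z\},\qquad \lambda(q):=\min\{i\mid(i,q)\in Z\}.$$
If $p<p'$, then (C2) at $(p,\tau(p))$ gives $\tau(p)\lhd\tau(p')$. If $q<q'$, then (C5) at $(\lambda(q'),q')$ gives $\lambda(q)\lhd\lambda(q')$.

Next we compare the two kinds of pairs.

- If $\tau(p)>q$, then (C5) at $(p,\tau(p))$ gives $\lambda(q)<p$, because $p$ is a point.
- If $\lambda(q)<p$, then (C2) at $(\lambda(q),q)$ gives $\tau(p)>q$, because $q$ is a point.
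- By definition, $\tau(p)=q$ implies $\lambda(q)\le p$, and $\lambda(q)=p$ implies $\tau(p)\ge q$.

Together these show that $\tau(p)-q$ and $p-\lambda(q)$ have the same sign.

The distinct pairs $(p,\tau(p))$ and $(\lambda(q),q)$ can therefore be listed so that consecutive pairs are related by $\lhd$ in both coordinates. Every point occurs exactly once in its coordinate. For each pair $(i,j)$ in the list, choose a letter in $S_i\cap S'_j$, using (C1). The resulting word refines both observations, contrary to the assumption. ∎

### A.3 Proof of Lemma 7

Mark the first and last positions of $w$. For every subformula that holds somewhere, also mark the first and last positions where it holds. Each marked position becomes a point, labeled with its letter. Each maximal nonempty interval of unmarked positions becomes a gap, labeled with the set of its letters. There are at most $2n+2$ points and $2n+1$ gaps.

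Let $w'$ refine this observation. For each position $x$ of $w'$, choose a position $f(x)$ of $w$ in the same piece and with the same letter. We show by induction that every subformula has the same truth value at $x$ and at $f(x)$. Since $f(1)=1$, this suffices.

Only the modalities need an argument. Consider $\mathsf F\psi$. If $\psi$ holds nowhere in $w$, then it holds nowhere in $w'$. Otherwise, its last position $p$ in $w$ is marked, so $p=f(p')$ for a unique $p'$. Every $x$ compares with $p'$ as $f(x)$ compares with $p$. By the induction hypothesis, $p'$ is the last position of $w'$ where $\psi$ holds. Hence $\mathsf F\psi$ holds at $x$ iff $x<p'$, iff $f(x)<p$, iff $\mathsf F\psi$ holds at $f(x)$. The case of $\mathsf P$ is symmetric. ∎

### A.4 Proof of Theorem 8

Consider the finitely many $0$-observations with at most $4n+3$ pieces. Let $\mathcal O$ contain those with upward closed labels all of whose refinements satisfy $\psi$. Let $\mathcal O'$ contain those all of whose refinements violate $\psi$.

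By Lemma 7, every word that violates $\psi$ refines a member of $\mathcal O'$. Every model of $\varphi$ refines a member of $\mathcal O$: take the observation from Lemma 7 and close its labels upward. Each refinement of the result is above a model of $\varphi$, and so satisfies $\psi$.

No $O\in\mathcal O$ and $O'\in\mathcal O'$ have a common refinement. Let $\chi_{O,O'}$ be the formula from Theorem 6. By Lemma 5,
$$\bigvee_{O\in\mathcal O}\ \bigwedge_{O'\in\mathcal O'}\chi_{O,O'}$$
has the required properties. For the last claim, take $\psi=\varphi$ and use Proposition 1. ∎

## B Additional Details for the Successor Signature

### B.1 Proof of Theorem 9

A word $w$ lies outside $K$ iff it has a position $t$ with $t\notin w_t$ such that all earlier positions are ordinary.

*Monotonicity.* Let $w$ and $t$ be as above, and let $w'\le w$. Then $t$ is not ordinary in $w'$. Let $s\le t$ be the first position that is not ordinary in $w'$. If $s=t$, then $s\notin w'_s$. If $s<t$, then $w'_s$ is a subset of $\{s,s+1\}$ other than $\{s\}$ and $\{s,s+1\}$, so again $s\notin w'_s$. Hence $w'\notin K$.

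*Definability.* The three sets of letters $R_j:=\{\{j\},\{j,j+1\}\}$ are pairwise disjoint. Let $\mathit{ex}_j:=\mathsf YR_{j-1}$ for $j\ne1$, and $\mathit{ex}_1:=\mathsf YR_0\vee\neg\mathsf YA$. Define
$$\mathit{ok}:=\bigvee_j(\mathit{ex}_j\wedge R_j),\qquad \mathit{bad}:=(\mathsf H\,\mathit{ok})\wedge\bigvee_j\big(\mathit{ex}_j\wedge\{a\in A\mid j\notin a\}\big).$$
By induction on $t$, $\mathsf H\,\mathit{ok}$ holds at $t$ iff all earlier positions are ordinary. In that case, $\mathit{ex}_j$ holds at $t$ iff $j\equiv t \pmod 3$. Thus $\neg(\mathit{bad}\vee\mathsf F\mathit{bad})$ defines $K$.

*No Positive Definition.* Fix $r$ and let $m:=2^{r+2}$. Let $u$ have length $m+1$, with $u_t=\{t\}$. Let $v$ have length $m$, with $v_t=\{t,t+1\}$ for $t<m$ and $v_m=\{m+1\}$. Then $u\in K$ and $v\notin K$.

We give Duplicator a strategy for the $r$-round Ehrenfeucht–Fraïssé game in which chosen pairs $(x,y)$ must respect order, equality, and successor, and must satisfy $u_x\subseteq v_y$. By the usual induction, every positive sentence of quantifier depth $r$ that holds in $u$ then holds in $v$.

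Duplicator maintains an interval $J$, initially $[1,m-1]$. All chosen pairs have the form $(t,t)$ with $t<\min J$, or $(t+1,t)$ with $t>\max J$. Such pairs meet the requirements as long as $J$ is nonempty.

If Spoiler's new position $x$ has no answer of this form, Duplicator removes $x-1$ and $x$ from $J$ and keeps the longer remaining subinterval. An answer of the required form then exists. In each round, $|J|+2$ shrinks by a factor of at most two, so $J$ stays nonempty for $r$ rounds. ∎

### B.2 Proof of Lemma 12

Let $k=2r$, and let $t=zwz'$ be $(e,k)$-admissible. The set $h^{-1}(e)$ is closed under concatenation. So it contains a word $c$ that has, for every factor of $t$ of length $k+1$, a factor below it. Put $b:=zcz'$ and $n:=r+2$. For arbitrary $\alpha$ and $\beta$, let
$$u:=\alpha\, b^{2n}\beta,\qquad v:=\alpha\, b^n\,t\,b^n\beta .$$
Since $h(b^{2n})=e$ and $h(b^ntb^n)=h(t)$, it suffices to show that $(1,1)\in Z_r$.

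Every factor of $b^ntb^n$ of length at most $k+1$ is above a factor of $bb$. For factors inside $t$, this holds by the choice of $c$. Factors inside $b^n$ occur in $bb$, and factors that cross a boundary of $t$ occur in $z'z$.

For $s\le r$, the *$s$-margins* of either word are its prefix $\alpha b^{s+1}$ and its suffix $b^{s+1}\beta$. The remaining positions form the *$s$-core*. A position of $u$ and one of $v$ are *twins* if they correspond in the common prefix $\alpha b^n$ or in the common suffix $b^n\beta$. The *$s$-window* of a position is the factor of length $2s+1$ centered there. Let $R_s$ contain

- the pairs of twins in the $s$-margins, and
- the pairs $(x,y)$ in the $s$-cores such that the $s$-window of $x$ is below that of $y$.

We show $R_s\subseteq Z_s$ by induction. As $(1,1)\in R_r$, this proves the lemma. The case $s=0$ is clear. For $s<r$, call the two copies of $b$ that lie in the $(s+1)$-margins but not in the $s$-margins the *strips*. Two facts hold.

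- (a) Twins that lie in an $(s+1)$-margin, or one position beyond it, are in $R_s$. Indeed, outside the $s$-margins they have equal $s$-windows.
- (b) Every position in the $s$-core of either word has an $R_s$-partner in each strip of the other word. Indeed, its $s$-window is a factor of $bb$ if it lies in $u$, and is above such a factor if it lies in $v$. Every factor of $bb$ of that length is the $s$-window of a position in each strip.

Let $(x,y)\in R_{s+1}$. This pair and its shifts by $\pm1$ are in $R_s$: for twins by (a), and for core pairs by the window condition. This gives (S2).

For (S1), consider a move to the right in either word. If it starts and ends in the same $(s+1)$-margin, answer with the twin, using (a). Otherwise, $x$ and $y$ lie before the right $(s+1)$-margin, and the target lies in the right $s$-margin or in the $s$-core. Answer with its twin in the first case, and with a partner in the right strip from (b) in the second. Either answer lies to the right of the current position. Moves to the left are symmetric. ∎

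### B.3 Proof of Lemma 13

We use two kinds of *basic languages*.

- For a letter $a$, the set of letters above $a$.
- For a word $b$ with $|b|\ge2k$ and $h(b)=e$ idempotent, the set $G(b)$. It contains the words $w$ with $|w|\ge2k$ whose first $k$ and last $k$ letters are above the corresponding letters of $b$, and whose factors of length $k+1$ are in $F_e$.

A product of $j$ basic languages is the set of refinements of a $k$-observation with upward closed labels and at most $2kj$ points. A language of the first kind is a point that bounds the last letter of the view from below. The language $G(b)$ consists of $k$ such points, a gap, and $k$ further such points. The gap and the last $k$ points additionally require the view to be a word of length $k+1$ in $F_e$. These views lie within the factor described by $G(b)$.

It therefore suffices to show that every word $u$ belongs to a product of boundedly many basic languages, all of whose members can replace $u$.

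Simon's theorem [11] states that every word has a factorization tree whose height is bounded in terms of $h$ alone. Its leaves are letters. Each inner node has two children, or has at least three children that $h$ maps to the same idempotent. We use induction on the height.

For a leaf, take the first kind of basic language and use monotonicity. For a binary node, concatenate the two products. Otherwise, write $u=u'bu''$, where $u'$ and $u''$ are the first and last children. Then $u$, $u'$, $b$, and $u''$ all have the same idempotent image $e$. Use the induction hypothesis for $u'$ and $u''$. If $|b|<2k$, treat $b$ letter by letter. If $|b|\geq2k$, use $G(b)$, which contains $b$.

To justify the last case, let $w\in G(b)$. The word $bwb$ is $(e,k)$-admissible, because each factor of length $k+1$ that crosses a boundary of $w$ is above a factor of $bb$. By stability, $bwb$ can replace $u$. So can $u'wu''$, which has the same image under $h$. By the induction hypothesis, we may then also replace $u'$ and $u''$.

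From one level to the next, the number of basic languages at most doubles and grows by a further $2k$. It is therefore bounded. ∎

### B.4 Proof of Lemma 14

Fix assignments witnessing that $u$ refines $O$ and $v$ refines $O'$. Call a position *marked* if it is assigned to a point. The letters $p$ and $q$ range over the marked positions of $u$ and $v$, respectively. We write $\mathrm{view}_u(x)$ for the $k$-view of $x$ in $u$.

We use two consequences of (S2). If $(x,y)\in Z_s$ and $|d|\le s$, then $x+d$ is a position iff $y+d$ is one, and then $(x+d,y+d)\in Z_{s-|d|}$. Moreover, $(x,y)\in Z_k$ implies $\mathrm{view}_u(x)\le\mathrm{view}_v(y)$.

*Choosing a Level.* Let $r:=(k+4)\big(4n^2(2k+1)+1\big)$. For $s<r$, every position has a $Z_s$-partner by (S1), so we can define
$$\tau_s(p):=\max\{y\mid(p,y)\in Z_s\},\qquad\lambda_s(q):=\min\{x\mid(x,q)\in Z_s\}.$$
For all $p$, $q$, and $|d|\le k$, consider the signs of
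$$\tau_s(p)+d-q\qquad\text{and}\qquad p+d-\lambda_s(q).$$
Each sign is weakly decreasing in $s$, so it changes at most twice. There are at most $4n^2(2k+1)$ changes in total. Hence there is a $\rho$ with $k+1\le\rho<r-2$ such that all these signs are constant for $\rho-k-1\le s\le\rho+2$. We call this fact *constancy*, and write $\tau:=\tau_\rho$ and $\lambda:=\lambda_\rho$.

We claim that for all $p$, $q$, and $|d|\le k$,
$$\operatorname{sgn}\big(\tau(p)+d-q\big)=\operatorname{sgn}\big(p+d-\lambda(q)\big).\tag{1}$$
It suffices to show that whenever one side is nonnegative, the other is at least as large.

Suppose that $\tau(p)+d\ge q$. If $\tau(p)+d>|v|$, then $p+d>|u|\ge\lambda(q)$. Otherwise, $(p+d,\tau(p)+d)\in Z_{\rho-k}$. If $\tau(p)+d=q$, this gives $\lambda_{\rho-k}(q)\le p+d$. If $\tau(p)+d>q$, then (S1) gives $\lambda_{\rho-k-1}(q)<p+d$. Constancy transfers both inequalities to level $\rho$.

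Suppose that $\lambda(q)-d\le p$. If $\lambda(q)-d<1$, then $q-d<1\le\tau(p)$. Otherwise, $(\lambda(q)-d,q-d)\in Z_{\rho-k}$. If $\lambda(q)-d=p$, this gives $\tau_{\rho-k}(p)\ge q-d$. If $\lambda(q)-d<p$, then (S1) gives $\tau_{\rho-k-1}(p)>q-d$. Constancy again applies, and (1) follows.

*Building the Word.* We construct a word $w$ while moving through pairs in $Z_\rho$. Start with $w:=u_1$ at the pair $(1,\tau(1))=(1,1)$. Alternate between the following steps, beginning with the first.

- *$u$-step.* At $(p,\tau(p))$, let $q$ be the first marked position after $\tau(p)$. Append $u(p,\lambda(q)]$ and move to $(\lambda(q),q)$.
- *$v$-step.* At $(\lambda(q),q)$, let $p$ be the first marked position after $\lambda(q)$. Append $v(q,\tau(p)]$ and move to $(p,\tau(p))$.

By (1) with $d=0$, both coordinates strictly increase. We stop when one of them reaches the end of its word, and by (S2) the other then does too. Until then the next step is defined, since last positions are marked.

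We assign to every position of $w$ a *witness* $(x,y)$ such that
$$\mathrm{view}_u(x)\le\text{the view of this position in }w\le\mathrm{view}_v(y).\tag{2}$$
We assign the position to the piece of $x$ in $O$ and to the piece of $y$ in $O'$. By (2) and the closure properties of the labels, its view lies in both labels. The first position has the witness $(1,1)$. The last position appended in a step will have the new current pair as its witness.

*Witnesses in a $u$-step.* Let $q^-$ be the marked position preceding $q$, so $q^-\le\tau(p)$. For the appended copy of $x\in(p,\lambda(q)]$, we find a witness $(x,y)$ with $y=q$ if $x=\lambda(q)$, and with $q^-<y<q$ otherwise. Let $d:=x-p$.

If $d\le k$, take $y:=\tau(p)+d$. By (1), $y$ lies in the required range. Condition (2) follows from (2) at $(p,\tau(p))$ and from $u_{p+i}\le v_{\tau(p)+i}$ for $1\le i\le d$.

If $d>k$, the view in $w$ equals $\mathrm{view}_u(x)$, so any $Z_k$-partner of $x$ satisfies (2). For $x=\lambda(q)$, take $y:=q$. Otherwise, constancy gives $\tau_{\rho+2}(p)\ge q^-$, and (S1) gives $y>q^-$ with $(x,y)\in Z_{\rho+1}$. If $y\ge q$, then $\lambda(q)\le x$, either directly or by (S1). This contradicts $x<\lambda(q)$, so $y<q$.

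*Witnesses in a $v$-step.* Let $p^-$ be the marked position preceding $p$, so $p^-\le\lambda(q)$. For the appended copy of $y\in(q,\tau(p)]$, we find a witness $(x,y)$ with $x=p$ if $y=\tau(p)$, and with $p^-<x<p$ otherwise. Let $d:=y-q$.

If $d\le k$, take $x:=\lambda(q)+d$. By (1) for $-d$, it lies in the required range, and (2) follows as before.

If $d>k$, the view in $w$ equals $\mathrm{view}_v(y)$. For $y=\tau(p)$, take $x:=p$. Otherwise, (S1) at $(p,\tau(p))$ gives $x<p$ with $(x,y)\in Z_{\rho-1}\subseteq Z_k$. A second application of (S1) gives $\lambda_{\rho-2}(q)<x$. Constancy gives $\lambda_{\rho-2}(q)\ge p^-$, so $x>p^-$.

*Conclusion.* In a $u$-step, the assignment to $O$ follows that of $u$. The assignment to $O'$ stays in the gap between $q^-$ and $q$, and then gives one position to the point of $q$. In a $v$-step, the roles are exchanged. Both assignments are thus weakly increasing and give exactly one position to every point. Hence $w$ refines both $O$ and $O'$. ∎

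### B.5 Proof of Lemma 15

For $k\le k_0$, the claim follows from the remark after Definition 10. Let $k>k_0$, and let $t=zwz'$ be $(e,k_0)$-admissible. It suffices to find an $(e,k)$-admissible word with the same image under $h$.

Let $\ell:=|N|+1$. Cut $z$, $w$, and $z'$ separately into blocks of length at least $\ell$ and less than $2\ell$. If $0<|w|<\ell$, keep $w$ as a single short block.

Every other block has two nonempty prefixes with the same image under $g$. Repeating the factor between them extends the block to length at least $k+1$ without changing its image. Do this for each of these blocks, and call the result $t'$.

Then $h(t')=h(t)$. The extended versions of $z$ and $z'$ have image $e$ and length at least $k$. A factor of $t'$ of length $k+1$ lies within three consecutive blocks, since at most one block is short. The corresponding three original blocks have total length less than $6\ell=k_0$, so their concatenation is in $F_e$. As $g$ recognizes $F_e$, the concatenation of the three new blocks is in $F_e$ as well, and so is the factor. Hence $t'$ is $(e,k)$-admissible. ∎
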